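\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1}: \ignorespaces}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rh}{\varrho}
\newcommand{\HN}{H_{\mathrm{N}}}
\newcommand{\Hp}{H_{\mathrm{p}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\He}{H_{\mathrm{euc}}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{\bf Infrared divergence in Nelson's massless model\\ from a single commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of L\H{o}rinczi, Minlos and Spohn that the massless
Nelson Hamiltonian in three dimensions has no ground state in Fock space, and so is not unitarily
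equivalent to its Euclidean counterpart. The proof consists of commuting the Hamiltonian with one
bounded operator, which has rank one on the Fock space of the soft bosons. It needs neither path
measures nor the pull-through formula. It applies to every non-zero charge and every semibounded
particle Hamiltonian, and it shows that there are no eigenvalues at all.
\end{abstract}

\section{Introduction}

Nelson's model \cite{Nel} with massless bosons in three dimensions has the Hamiltonian
\begin{equation}
\HN = \Hp\otimes 1 + 1\otimes \Hf + \int_{\R^3}\left(\overline{v_q(k)}\,a(k) + v_q(k)\,a^*(k)\right)dk
\label{HN}
\end{equation}
on $L^2(\R^3,dq)\otimes\F$, where $\F$ is the symmetric Fock space over $L^2(\R^3,dk)$. Here
$\Hp=-\frac12\Delta+V$ governs the particle, $\Hf=\int\omega(k)a^*(k)a(k)\,dk$ with $\omega(k)=|k|$
governs the field, and
\begin{equation}
v_q(k)=e^{-ik\cdot q}\,v(k),\qquad v(k)=\frac{1}{(2\pi)^{3/2}}\,\frac{\hat\rh(-k)}{\sqrt{2|k|}} .
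\label{v}
\end{equation}
The function $\rh$ is the charge distribution of the particle. Its total charge
$e=\int\rh(x)\,dx=(2\pi)^{3/2}\hat\rh(0)$ serves as the coupling constant. The model is called
\emph{infrared divergent} if $\HN$ has no ground state.

For confining potentials a ground state exists under the infrared condition $v/\omega\in L^2$, by
work of Spohn \cite{Spo} and G\'erard \cite{Ger}. This condition fails when $e\neq0$. L\H{o}rinczi,
Minlos and Spohn \cite[Theorems 4.4 and 4.6]{LMS} proved that the model is then infrared divergent,
for smooth, radial, rapidly decaying $\rh$, in each of two situations:
\begin{itemize}
\item[(a)] $V$ is continuous, $V(q)=C|q|^{2\alpha}+o(|q|^{2\alpha})$ with $C>0$, $\alpha>1$, and
$e>0$ is small;
\item[(b)] $V$ is of Kato class, $V(q)\geq C|q|^{\alpha}$ with $C,\alpha>0$, and $\rh\geq0$, $e>0$.
\end{itemize}
In situation (a) they concluded that Fock space quantization and Euclidean quantization give
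inequivalent Hamiltonians. Their proofs rest on Gibbs measures on path space, and in (a) on a cluster
expansion. For later developments of the path integral method see \cite{GHPS,HP}.

The simplest earlier proof known to us is that of Derezi\'nski and G\'erard \cite{DG}. It has three
steps. First one establishes, for a ground state $\Psi$ of energy $E$, the pull-through formula
$a(k)\Psi=-(\HN-E+|k|)^{-1}v_q(k)\Psi$ as an identity between vector-valued functions of $k$. Next
one isolates the singular part of the right-hand side, using a resolvent bound and the localization
of the particle. Finally, a lemma on Fock space shows that no non-zero vector can have such a
singularity. Hirokawa \cite{Hir} and Panati \cite{Pan} treated non-confining potentials, and
Hiroshima and Matte \cite{HM} removed both the localization hypothesis and the ultraviolet cut-off.
Related arguments apply at fixed total momentum \cite{HH,DH}. All of these use the pull-through
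formula and concern the bottom of the spectrum.

Our starting point is the virial identity $(\Psi,[\HN,B]\Psi)=0$ for an eigenvector $\Psi$. The
obvious choice $B=a^*(f)$ expresses the mean field in the state $\Psi$ through the charge. This
gives a contradiction only if $\Psi$ is known to have a finite mean number of bosons. It is
essentially the mechanism of Arai, Hirokawa and Hiroshima \cite{AHH,AHH2}, whose first paper also
addresses excited states in generalized spin-boson models. We take instead
\begin{equation}
B=a^*(f)P_r ,
\label{B}
\end{equation}
where $P_r$ projects onto the states with no boson of momentum $|k|<r$, and $f$ is supported in
$|k|<r$. Then both $B$ and its commutator with $\HN$ are bounded, and no information on $\Psi$ is
needed. The resulting identity says that the probability of finding a boson with $|k|<r$ in the state
$\Psi$ stays away from zero as $r\to0$. No vector in Fock space has this property.

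The virial identity is classical, and so is the separation of soft from hard bosons, see e.g.\
\cite{Fro,Ger}. What we add is the choice (\ref{B}). We are not aware of an earlier use of it, or of
an earlier proof that the point spectrum of (\ref{HN}) is empty.

Section 2 fixes the setting and Section 3 contains the theorem and its complete proof. Section 4,
which is not needed for that theorem, shows that the same commutator also covers the general singular
case $v/\omega\notin L^2$. The other results of \cite{LMS}, such as the construction of the Gibbs
measure, the case $d\geq4$ and the absence of a spectral gap, are neither used nor reproved here.

\section{Hamiltonians for the particle and the field}

\subsection{Fock space and Euclidean Hamiltonians}

We assume only that $\Hp$ is a self-adjoint operator on $L^2(\R^3,dq)$ which is bounded from below,
and that $\rh\in L^1\cap L^2$ is real. This includes (a) and (b). In particular $\hat\rh$ is
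continuous and bounded, and $v,\ \omega^{-1/2}v\in L^2$. Scalar products are antilinear in the first
argument, and we omit tensor factors equal to $1$.

Put $a^*(g)=\int g(k)a^*(k)\,dk$, let $a(g)$ be its adjoint, and let $\phi(g)=a(g)+a^*(g)$. The
interaction in (\ref{HN}) acts on $L^2(\R^3,dq;\F)$ as $\phi(v_q)$ at the point $q$. By the standard
estimate
\[
\|\phi(g)\psi\|\leq 2\|\omega^{-1/2}g\|\,\|\Hf^{1/2}\psi\|+\|g\|\,\|\psi\|
\]
it is infinitesimally $\Hf$-bounded. The Kato--Rellich theorem \cite[Theorem X.12]{RS} therefore makes
$\HN$ self-adjoint on $\D=D(\Hp)\cap D(\Hf)$.

Two more operators occur in \cite{LMS}. The first, $H$, generates the Feynman--Kac semigroup on the
space $\mathcal{H}^0$ of functions that are square integrable for the time-zero distribution of the
free particle and field. Up to an additive constant it is $\HN$ written in another representation,
obtained by the ground state transformation of $\Hp$ and the Wiener--It\^o--Segal isomorphism
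\cite{Sim}. The second, $\He$, is defined whenever the interacting path measures have an infinite time
limit which is a stationary reversible Markov process. By definition, $e^{-t\He}$ is the transition
semigroup of this process on the $L^2$ space of its stationary distribution. We use only that a
transition semigroup fixes the constant function, so that
\begin{equation}
\He 1=0 .
\label{euc}
\end{equation}

\subsection{Soft and hard bosons}

Given $r>0$, call a boson \emph{soft} if $|k|<r$ and \emph{hard} otherwise. Accordingly
$\F=\F_<\otimes\F_>$ and $\Hf=\Hf^<+\Hf^>$, so that $\D=D(\Hp)\cap D(\Hf^<)\cap D(\Hf^>)$. With
\[
u=1_{\{|k|<r\}}\,v,\qquad u_q=e^{-ik\cdot q}\,u ,
\]
we have on $\D$
\begin{equation}
\HN=H_<+H_>,\qquad H_<=\Hf^<+\phi(u_q),\qquad H_>=\Hp+\Hf^>+\phi(v_q-u_q).
\label{split}
\end{equation}
The operator $H_>$ does not act on the factor $\F_<$, while $H_<$ acts, for each $q$, on $\F_<$ alone.

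For $g,h\in\F_<$ we write $\kb{g}{h}$ for the operator $\psi\mapsto(h,\psi)g$ on $\F_<$, extended by
the identity to the other factors. If $g$ or $h$ depends on $q$, it acts pointwise in $q$. Let
$\Omega$ be the vacuum of $\F_<$ and $P_r=\kb{\Omega}{\Omega}$. This projection multiplies an
$n$-boson wave function by $\prod_{i=1}^n1_{\{|k_i|\geq r\}}$. Hence, by dominated convergence,
\begin{equation}
P_r\to1\quad\mbox{strongly as } r\to0 .
\label{strong}
\end{equation}

\section{The charged case: $e\neq0$}

\begin{theorem}
\label{main}
If $e\neq0$, then $\HN$ has no eigenvalues. In particular, $\HN$ has no ground state in
$L^2(\R^3,dq)\otimes\F$ and $H$ has no ground state in $\mathcal{H}^0$. Whenever $\He$ is defined, it
is not unitarily equivalent to $H+c$ for any $c\in\R$.
\end{theorem}

The theorem follows from one estimate, in which $(u_q,f)$ stands for multiplication by this bounded
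function of $q$.

\begin{lemma}
\label{lem}
Let $\Psi$ be a normalized eigenvector of $\HN$, let $r>0$, and let $f\in L^2(\{|k|<r\})$. Then
\begin{equation}
\big|\big(\Psi,(u_q,f)P_r\Psi\big)\big|\;\leq\;\big(r+3\|u\|\big)\,\|f\|\,\|(1-P_r)\Psi\| .
\label{key}
\end{equation}
\end{lemma}

\begin{pf}
Regard $f$ as a one-boson vector in $\F_<$ and put $B=\kb{f}{\Omega}$, which is the operator
(\ref{B}). It is bounded, it acts on $\F_<$ only, and $f\in D(\Hf^<)$. Thus $B$ maps $\D$ into $\D$
and commutes there with $H_>$. Since
\[
H_<\Omega=u_q,\qquad H_<f=(u_q,f)\,\Omega+\omega f+a^*(u_q)f ,
\]
we obtain on $\D$
\begin{equation}
[\HN,B]=\kb{H_<f}{\Omega}-\kb{f}{H_<\Omega}=(u_q,f)P_r+R ,
\label{comm}
\end{equation}
where
\[
R=\kb{\omega f+a^*(u_q)f}{\Omega}-\kb{f}{u_q} .
\]
The vectors $f$, $\omega f$ and $a^*(u_q)f$ contain one or two soft bosons, so $R=(1-P_r)R$.
Moreover $\|\omega f\|\leq r\|f\|$, $\|u_q\|=\|u\|$ and $\|a^*(u_q)f\|\leq\sqrt2\,\|u\|\,\|f\|$, so
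$\|R\|\leq(r+3\|u\|)\|f\|$.

Since $\Psi$ is an eigenvector and $B\Psi\in\D$, the expectation of (\ref{comm}) in $\Psi$ vanishes.
Therefore $(\Psi,(u_q,f)P_r\Psi)=-((1-P_r)\Psi,R\Psi)$, which gives (\ref{key}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Suppose that $\Psi$ is a normalized eigenvector. By (\ref{v}) and the continuity of $\hat\rh$,
\begin{equation}
\frac{\|u\|^2}{r^2}=\frac{1}{(2\pi)^3r^2}\int_{|k|<r}\frac{|\hat\rh(k)|^2}{2|k|}\,dk
\;\longrightarrow\;\frac{|\hat\rh(0)|^2}{8\pi^2}>0\qquad\mbox{as } r\to0 .
\label{scale}
\end{equation}
Take $f=u$ in (\ref{key}) and divide by $\|u\|^2$. This gives
\begin{equation}
|(\Psi,\chi_rP_r\Psi)|\leq\left(\frac{r}{\|u\|}+3\right)\|(1-P_r)\Psi\|,\qquad
\chi_r(q)=\frac{1}{\|u\|^2}\int e^{ik\cdot q}|u(k)|^2\,dk .
\label{final}
\end{equation}
The function $\chi_r(q)$ is an average of $e^{ik\cdot q}$ over $|k|<r$, so
$|\chi_r(q)-1|\leq\min\{2,r|q|\}$. By dominated convergence and (\ref{strong}), the left-hand side of
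the inequality in (\ref{final}) tends to $1$ as $r\to0$. By (\ref{scale}) and (\ref{strong}), the
right-hand side tends to $0$. This is a contradiction.

Thus $\HN$, and with it $H+c$, has no eigenvalue, whereas $\He$ has one by (\ref{euc}).
\end{pf}

\noindent
{\it Remark:} The dimension enters through (\ref{scale}). In dimension $d$ the norm $\|u\|$ is of
order $r^{(d-1)/2}$. For $d\geq4$ the factor $r/\|u\|$ in (\ref{final}) diverges and there is no
contradiction, in agreement with the existence of a ground state in that case \cite{Spo,LMS}.

\section{The borderline case: $e=0$}

The pull-through argument of \cite{DG,HM} also covers form factors which vanish at $k=0$, but too
slowly for $v/\omega$ to be square integrable. We conclude by showing that this generality is not
lost. It suffices to apply (\ref{comm}) on each dyadic shell.

\begin{theorem}
\label{general}
In (\ref{v}) let $\hat\rh$ be any bounded, square integrable function with
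\begin{equation}
\int_{|k|<1}\frac{|\hat\rh(k)|^2}{|k|^3}\,dk=\infty .
\label{sing}
\end{equation}
Then $\HN$ has no eigenvalues.
\end{theorem}

\begin{pf}
Section 2 and Lemma \ref{lem} apply unchanged, and $\|u\|\leq Cr$ for all $r$ because $\hat\rh$ is
bounded. For $j\geq0$ put
\[
r_j=2^{-j},\qquad S_j=\{r_{j+1}\leq|k|<r_j\},\qquad f_j=1_{S_j}v .
\]
Let $\Pi_j$ project onto the configurations which have exactly one or two bosons with $|k|<r_j$, at
least one of them in $S_j$. For such a configuration, $S_j$ contains the boson of lowest or of second
lowest energy. A given configuration is thus counted for at most two values of $j$, that is,
$\sum_j\Pi_j\leq2$.

Suppose that $\Psi$ is a normalized eigenvector, and take $r=r_j$, $f=f_j$ in the proof of
Lemma \ref{lem}. The vectors $f_j$, $\omega f_j$ and $a^*(u_q)f_j$ lie in the range of $\Pi_j$. Hence
$R=\Pi_jR$, and (\ref{key}) holds with $\Pi_j$ in place of $1-P_r$.

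If $f_j\neq0$, then $(u_q,f_j)/\|f_j\|^2$ is an average of $e^{ik\cdot q}$ over $S_j$, so it differs
from $1$ by at most $\min\{2,r_j|q|\}$. As before, it follows that the left-hand side of (\ref{key}) is
at least $\frac12\|f_j\|^2$ for all $j$ beyond some $j_0$. Consequently
\[
\|f_j\|\leq2(1+3C)\,r_j\,\|\Pi_j\Psi\|,\qquad j\geq j_0 ,
\]
which is trivially true also when $f_j=0$. Summing over the shells, we find
\[
\int_{|k|<r_{j_0}}\frac{|v(k)|^2}{|k|^2}\,dk\;\leq\;4\sum_{j\geq j_0}\frac{\|f_j\|^2}{r_j^2}
\;\leq\;16(1+3C)^2\sum_j\|\Pi_j\Psi\|^2\;\leq\;32(1+3C)^2 .
\]
This contradicts (\ref{sing}).
\end{pf}

\end{document}
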